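\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\DeclareMathOperator{\Li}{L}
\DeclareMathOperator{\dL}{dL}
\DeclareMathOperator{\we}{w}
\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\St}{St}

\title{Discrete Subspaces versus the Lindel\"of Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\dL(X)$ be the supremum of the Lindel\"of numbers of the closures of the
discrete subspaces of $X$. Thus $\dL(X)\le\Li(X)$, and $X$ is
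{\em discretely Lindel\"of} iff $\dL(X)=\omega$.

Assuming that $2^\kappa<\kappa^{+\omega}$ for all infinite $\kappa$, we prove the following
for every $p$-space $X$, in particular for every locally compact Hausdorff space:
\begin{enumerate}[(1)]
\item $\Li(X)=\dL(X)$;
\item if $X$ is normal and linearly Lindel\"of then it is Lindel\"of.
\end{enumerate}
By (1), the question whether locally compact discretely Lindel\"of spaces are
Lindel\"of consistently has a positive answer. Statement (2) extends a consistency result of
Nyikos and eliminates the large cardinals from it.

The proofs rest on two ZFC reflection theorems. If $\mu$ is an uncountable strong limit
cardinal of countable cofinality and $Y$ is a Hausdorff space of net weight at most $\mu$,
they show that
\begin{itemize}
\item if $Y$ is discretely Lindel\"of but not Lindel\"of then it has a closed
non-Lindel\"of subspace of size $<\mu$;
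\item if $Y$ is a Dowker space then it has a closed Dowker subspace of size $<\mu$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
For a topological space $X$ we put
\begin{align}\notag
\dL(X)=\sup\{\Li(\overline D): D \text{ is a discrete subspace of } X\},
\end{align}
where $\Li$ denotes the Lindel\"of number. $X$ is {\em discretely Lindel\"of} iff
$\dL(X)=\omega$. It is {\em linearly Lindel\"of} iff each of its open covers that is
linearly ordered by inclusion has a countable subcover.
\end{definition}

All spaces below are Hausdorff and all cardinal functions take infinite values.
Lindel\"of spaces are discretely Lindel\"of, and these in turn are linearly Lindel\"of.

\medskip

Discretely Lindel\"of spaces were studied by Arhangel'skii and Buzyakova, who called
them {\em strongly discretely Lindel\"of}. The earlier results closest to ours are these.

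\begin{itemize}
\item \cite{AB99} A discretely Lindel\"of Tychonov space of countable tightness is Lindel\"of.

\smallskip

\item \cite{AB98} If $K$ is compact and $K\setm\{p\}$ is discretely Lindel\"of for
{\em every} $p\in K$ then $K$ is first countable.

\smallskip

\item \cite{Ku} In ZFC there is a locally compact, linearly Lindel\"of space that is
not Lindel\"of.

\smallskip

\item (Nyikos, as reported in \cite{Pe}) Relative to large cardinals, it is consistent that
all normal, locally compact, linearly Lindel\"of spaces are Lindel\"of.
\end{itemize}

Whether discrete Lindel\"ofness, or linear Lindel\"ofness together with normality, implies the
Lindel\"of property are well-known questions, see \cite{AB99,JTW,Pe}. We are concerned with
their locally compact cases.

\begin{itemize}
\item Problem A. Is every locally compact, discretely Lindel\"of space Lindel\"of?
\item Problem B. Is every locally compact, normal, linearly Lindel\"of space Lindel\"of?
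\end{itemize}

Problem A is singled out in the Oxford problem list of 2000, see \cite{Pe}.
As far as we know, neither answer to it has been shown to be consistent.
We prove that both problems have a positive answer under a weak form of GCH, and that this
holds for a much wider class of spaces.

Recall that $X$ is a {\em $p$-space}, in the sense of Arhangel'skii, iff there are a compact
space $K\supset X$ and families $\mc P_n$ $(n<\omega)$ of open subsets of $K$, each
covering $X$, such that
\begin{align}\label{eq:p}
\bigcap_{n<\omega}\St(x,\mc P_n)\subs X\quad\text{for all } x\in X.
\end{align}
Here $\St(x,\mc P)$ is the union of those members of $\mc P$ that contain $x$.
One-element families $\mc P_n$ show that \v Cech-complete spaces, and so locally compact
spaces, are $p$-spaces.

\begin{theorem}\label{tm:main}
Assume that $2^\kappa<\kappa^{+\omega}$ for every infinite cardinal $\kappa$, and let $X$
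be a $p$-space. Then
\begin{enumerate}[(1)]
\item $\Li(X)=\dL(X)$, in particular $X$ is Lindel\"of if it is discretely Lindel\"of;
\item if $X$ is normal and linearly Lindel\"of then $X$ is Lindel\"of.
\end{enumerate}
\end{theorem}

So, in contrast with Kunen's theorem from \cite{Ku}, neither problem has a counterexample in
ZFC. We do not prove that the positive answers are theorems of ZFC; see problem \ref{pr:zfc}.
What we do prove in ZFC is a restriction on all possible counterexamples. To state it, for
an infinite cardinal $\kappa<\Li(X)$ we let
\begin{align}\notag
\mu_\kappa(X)=\min\{\Li(F): F\text{ is closed in $X$ and }\Li(F)>\kappa\}.
\end{align}

\begin{theorem}\label{tm:zfc}
Let $X$ be a $p$-space and $\omega\le\kappa<\Li(X)$. Suppose that
\begin{enumerate}[(1)]
\item $\dL(X)\le\kappa$, or
\item $\kappa=\omega$ and $X$ is normal and linearly Lindel\"of.
\end{enumerate}
Then $\mu_\kappa(X)$ is a singular cardinal of cofinality at most $\kappa$, and it is
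not strong limit.
\end{theorem}

The assumption of theorem \ref{tm:main} makes every singular cardinal strong limit,
so theorem \ref{tm:main} follows at once from theorem \ref{tm:zfc}.

\medskip

Our method comes from the paper \cite{JSS} of Juh\'asz, Soukup and Szentmikl\'ossy.
They show that the same assumption on cardinal arithmetic holds iff the pinning down
number and the density agree for all Hausdorff spaces. To obtain the equality at a strong
limit cardinal, they lower the weight until there are no more basic open sets than
there are points in each of them. Pospi\v sil's inequality guarantees that the density does
not drop in the process, and a set that pins down the new base is dense;
see \cite[Lemma 2.4 and Theorem 3.1]{JSS}.

We follow this plan with two changes. The weight is lowered by a perfect map, which
preserves the covering properties in question. Then the base is pinned down in $\cf(\mu)$
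steps, fewer than $\mu$ of its members at a time, where $\mu=\mu_\kappa(X)$.
In section \ref{sc:discrete} we arrange that the pinning set is discrete.
In section \ref{sc:normal} we pin down closures of unions of basic sets, and arrange that the
pinning sets form a locally finite family.

\section{Preliminary results}

Adapting the terminology of \cite{JSS}, we say that a set {\em pins down} a family $\mc A$
iff it meets every member of $\mc A$. We shall use Pospi\v sil's inequality
$|\overline A|\le 2^{2^{|A|}}$ in the following form: if $\mu$ is strong limit and
$|A|<\mu$ then $|\overline A|<\mu$.

\begin{definition}
Let $\kappa$ be infinite. A space $X$ is {\em $\kappa$-linearly Lindel\"of} iff for each
regular $\varrho>\kappa$ and each increasing open cover $\{V_\alpha:\alpha<\varrho\}$ of $X$
there is $\alpha<\varrho$ with $V_\alpha=X$.
\end{definition}

For $\kappa=\omega$ this is the same as being linearly Lindel\"of.

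\begin{proposition}\label{prop:basic}
\begin{enumerate}[(i)]
\item If $X$ is $\kappa$-linearly Lindel\"of and the least size of a subcover of some
open cover of $X$ is an infinite cardinal $\nu$, then $\cf(\nu)\le\kappa$.
\item If $F$ is closed in $X$ then $\dL(F)\le\dL(X)$. If $X$ is $\kappa$-linearly
Lindel\"of, or a $p$-space, then so is $F$.
\item Let $\varphi:X\to Y$ be a perfect onto map. Then $\Li(\varphi^{-1}[H])=\Li(H)$ for all
closed $H\subs Y$, and $\dL(Y)\le\dL(X)$. If $X$ is normal, or $\kappa$-linearly
Lindel\"of, then so is $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Enumerate a subcover in type $\nu$. The unions of its proper initial segments are
proper subsets of $X$, and $\cf(\nu)$ many of them form an increasing cover.

(ii) Only the last statement needs a comment. It is witnessed by the closure of $F$ in $K$
and the traces of the $\mc P_n$ on this closure.

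(iii) Let $D\subs Y$ be discrete and let $E$ contain one point from each fiber over $D$.
Then $E$ is discrete and $\varphi[\overline E]=\overline D$, so
$\Li(\overline D)\le\Li(\overline E)\le\dL(X)$. The other statements are standard
properties of perfect maps, cf.\ \cite[Section 3.7]{En}.
\end{proof}

For $\kappa=\omega$ the next lemma is known from \cite{AB99}. The proof is the usual
construction of a free sequence.

\begin{lemma}\label{lm:lin}
If $\dL(X)\le\kappa$ then $X$ is $\kappa$-linearly Lindel\"of.
\end{lemma}

\begin{proof}
Suppose that $\varrho>\kappa$ is regular and $\{V_\alpha:\alpha<\varrho\}$ is an increasing
open cover of $X$ by proper subsets. We choose points $x_\xi$ and strictly increasing
ordinals $\gamma_\xi<\varrho$ for $\xi<\varrho$ such that, with
$D_\xi=\{x_\eta:\eta<\xi\}$,
\begin{align}\notag
\overline{D_\xi}\subs V_{\gamma_\xi}\quad\text{and}\quad x_\xi\notin V_{\gamma_\xi}.
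\end{align}
Assume that this has been done for all $\xi<\zeta$, where $\zeta\le\varrho$.
Then $x_\xi$ is isolated in $D_\zeta$ by $V_{\gamma_{\xi+1}}\setm\overline{D_\xi}$ if
$\xi+1<\zeta$, and by $X\setm\overline{D_\xi}$ if $\xi+1=\zeta$. Hence
$\Li(\overline{D_\zeta})\le\kappa$, and so $\overline{D_\zeta}\subs V_\alpha$ for some
$\alpha<\varrho$. If $\zeta<\varrho$, this lets us continue the recursion. If
$\zeta=\varrho$, it contradicts $x_\alpha\notin V_{\gamma_\alpha}\supset V_\alpha$.
\end{proof}

We now lower the weight. The map we use is the one from Arhangel'skii's classical
theorem that Lindel\"of $p$-spaces are perfect preimages of second countable spaces.

\begin{lemma}\label{lm:reduce}
Let $X$ be a $\kappa$-linearly Lindel\"of $p$-space with $\Li(X)>\kappa$, and put
$\mu=\mu_\kappa(X)$. Then $\cf(\mu)\le\kappa$. Moreover, some closed subspace of $X$ has a
perfect map onto a Tychonov space $Y$ such that
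\begin{enumerate}[(a)]
\item $\we(Y)=\Li(Y)=\mu$;
\item $\Li(H)\le\kappa$ for each closed $H\subs Y$ with $|H|<\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By proposition \ref{prop:basic}(ii) we may pass to a closed subspace and assume that
$\Li(X)=\mu$. Let $K$ and $\{\mc P_n:n<\omega\}$ satisfy \eqref{eq:p}.

For each $n$, consider the continuous functions $f:K\to[0,1]$ whose cozero set is contained
in a member of $\mc P_n$. Their cozero sets cover $X$. Let $\mc F_n$ be a family of such
functions whose cozero sets still cover $X$ and whose size $\nu_n$ is least possible.
Then $\nu_n\le\mu$.

Let $\varphi$ be the diagonal product of all the functions in $\bigcup_n\mc F_n$, and put
$Y=\varphi[X]$. Assume that $x\in X$, $y\in K$ and $\varphi(x)=\varphi(y)$. For each $n$ there is
$f\in\mc F_n$ with $f(y)=f(x)>0$, hence $y\in\St(x,\mc P_n)$. Thus $y\in X$ by \eqref{eq:p}.
So $X=\varphi^{-1}[Y]$, and since $K$ is compact, $\varphi$ maps $X$ perfectly onto $Y$.
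Consequently
\begin{align}\notag
\mu=\Li(X)=\Li(Y)\le\we(Y)\le\omega\cdot\sup_n\nu_n\le\mu .
\end{align}
This proves (a), and as $\mu$ is uncountable, it also gives $\mu=\sup_n\nu_n$.

If $\nu_n<\mu$ for all $n$ then $\cf(\mu)=\omega$. If $\nu_n=\mu$ for some $n$ then
$\cf(\mu)\le\kappa$ by proposition \ref{prop:basic}(i).

Finally, if $H\subs Y$ is closed and $|H|<\mu$ then $\varphi^{-1}[H]$ is closed in $X$ and
$\Li(\varphi^{-1}[H])=\Li(H)<\mu$. The minimality of $\mu$ now yields (b).
\end{proof}

Our last lemma says that a small family of large sets can be pinned down by a discrete set.
Its proof is a many-colored version of the partition argument by which Hajnal and
Juh\'asz bounded the size of a Hausdorff space in terms of its spread, see \cite{Ju}.
As usual, $\beth_0(\tau)=\tau$ and $\beth_{n+1}(\tau)=2^{\beth_n(\tau)}$. We need the
Erd\H os--Rado theorem \cite{ER} for triples: for every infinite $\nu$,
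\begin{align}\label{eq:ER}
\beth_2(\nu)^+\to(\nu^+)^3_\nu .
\end{align}

\begin{lemma}\label{lm:pin}
Let $\tau$ be infinite and let $\mc A$ be a family of at most $\tau$ subsets of a space $Y$,
each of size greater than $\beth_3(\tau)$. Then $\mc A$ is pinned down by a discrete set
$D\subs\bigcup\mc A$ with $|D|\le\tau$.
\end{lemma}

\begin{proof}
We may assume that $\mc A=\{A_i:i<\tau\}$, with repetitions allowed. Put
$\theta=\beth_3(\tau)^+$ and for each $i<\tau$ take a one-to-one sequence
$\langle y_{\xi,i}:\xi<\theta\rangle$ in $A_i$. For $\xi\ne\eta$ and $i<\tau$ choose open
sets $U_i(\xi,\eta)$ so that
\begin{align}\notag
y_{\xi,i}\in U_i(\xi,\eta)\quad\text{and}\quad U_i(\xi,\eta)\cap U_i(\eta,\xi)=\emptyset .
\end{align}
Color each triple $\xi<\eta<\zeta<\theta$ by the ordered pair of the two sets
\begin{align}\notag
\{\langle i,j\rangle: y_{\zeta,j}\in U_i(\xi,\eta)\}\quad\text{and}\quad
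\{\langle i,j\rangle: y_{\xi,j}\in U_i(\eta,\zeta)\}.
\end{align}
There are at most $2^\tau$ colors, so \eqref{eq:ER} with $\nu=2^\tau$ gives a homogeneous
set of size greater than $\tau$. In it we pick ordinals $a_i<b_i<c_i$ for $i<\tau$ such that
$c_i<a_j$ whenever $i<j$. Let
\begin{align}\notag
x_i=y_{b_i,i}\quad\text{and}\quad O_i=U_i(b_i,a_i)\cap U_i(b_i,c_i).
\end{align}
Then $x_i\in A_i\cap O_i$. It remains to show that $x_j\notin O_i$ for $j\ne i$.

Assume that $x_j\in U_i(b_i,c_i)$. If $j>i$, compare the first coordinates of the colors of
$b_i<c_i<b_j$ and $a_i<b_i<b_j$. If $j<i$, compare the second coordinates of the colors of
$b_j<b_i<c_i$ and $b_j<a_i<b_i$. Either way we get $x_j\in U_i(a_i,b_i)$, and so
$x_j\notin U_i(b_i,a_i)$. Thus $D=\{x_i:i<\tau\}$ is as required.
\end{proof}

\section{Discrete subspaces and cardinal arithmetic}\label{sc:discrete}

The main result of this section shows that, at a singular strong limit cardinal, a single
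discrete subspace accounts for all but a small part of any open cover.

\begin{theorem}\label{tm:discrete}
Let $\mu$ be a strong limit cardinal with $\cf(\mu)\le\kappa<\mu$. Assume that
$\nw(Y)\le\mu$ and that $\Li(H)\le\kappa$ for each closed $H\subs Y$ with $|H|<\mu$.
Then for every open cover $\mc U$ of $Y$ there is a discrete $D\subs Y$ such that
$Y\setm\overline D$ is covered by at most $\kappa$ members of $\mc U$. Consequently,
$\dL(Y)\le\kappa$ implies $\Li(Y)\le\kappa$.
\end{theorem}

\begin{proof}
Call a subset of $Y$ {\em thin} iff it is covered by at most $\kappa$ members of $\mc U$.
A union of at most $\kappa$ thin sets is thin, and every thin set is contained in a thin
open set.

\begin{claim}\label{cl:thin}
Let $A\subs Y$. If $|A|<\mu$ then $\overline A$ is thin. If $|A|\le\mu$ then $A$ is thin.
\end{claim}

\begin{proof}[Proof of the Claim]
In the first case $|\overline A|<\mu$, hence $\Li(\overline A)\le\kappa$. In the second case
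$A$ is the union of $\cf(\mu)\le\kappa$ sets of size $<\mu$.
\end{proof}

Fix a network $\mc N=\bigcup\{\mc N_i:i<\cf(\mu)\}$ of $Y$, where $|\mc N_i|<\mu$ for all
$i$. By recursion on $i<\cf(\mu)$ we define thin open sets $W_i$ and discrete sets $D_i$ of
size $<\mu$.

At step $i$ the set $E_i=\bigcup_{j<i}D_j$ has size $<\mu$, because $i<\cf(\mu)$. By
claim \ref{cl:thin} there is a thin open set
\begin{align}\notag
W_i\supset\overline{E_i}\cup\bigcup_{j<i}W_j .
\end{align}
Consider the family
\begin{align}\notag
\mc A_i=\{N\setm W_i: N\in\mc N_i\text{ and }|N\setm W_i|\ge\mu\}.
\end{align}
For $\tau=|\mc N_i|+\omega$ we have $\beth_3(\tau)<\mu$. So lemma \ref{lm:pin} provides a
discrete set $D_i\subs Y\setm W_i$ of size $<\mu$ that pins down $\mc A_i$. This ends the
recursion, and we put
\begin{align}\notag
D=\bigcup\{D_i:i<\cf(\mu)\}.
\end{align}

\begin{claim}
$D$ is discrete.
\end{claim}

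\begin{proof}[Proof of the Claim]
The open set $G_i=W_{i+1}\setm\overline{E_i}$ contains $D_i$, since
$D_i\subs W_{i+1}\setm W_i$. It misses $D_j$ for $j<i$, as $D_j\subs E_i$, and also for
$j>i$, as $W_{i+1}\subs W_j$. Hence the discrete set $D_i=D\cap G_i$ is open in $D$.
\end{proof}

\begin{claim}
$Y\setm\overline D$ is thin.
\end{claim}

\begin{proof}[Proof of the Claim]
The set
\begin{align}\notag
S=\bigcup\{N\setm W_i: i<\cf(\mu),\ N\in\mc N_i,\ |N\setm W_i|<\mu\}
\end{align}
has size at most $\mu$, so it is thin by claim \ref{cl:thin}. Given $y\in Y\setm\overline D$,
there are $i$ and $N\in\mc N_i$ with $y\in N\subs Y\setm\overline D$. As $D_i$ pins down
$\mc A_i$ but misses $N$, we must have $|N\setm W_i|<\mu$. So $y\in W_i\cup S$. Thus
$Y\setm\overline D$ is contained in the thin set $S\cup\bigcup\{W_i:i<\cf(\mu)\}$.
\end{proof}

If $\dL(Y)\le\kappa$ then $\overline D$ is thin too, hence $\mc U$ has a subcover of size
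at most $\kappa$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:zfc} in case (1)]
By lemma \ref{lm:lin}, $X$ is $\kappa$-linearly Lindel\"of. Let $\mu=\mu_\kappa(X)$ and let
$Y$ be given by lemma \ref{lm:reduce}. Then $\cf(\mu)\le\kappa<\mu$, so $\mu$ is singular,
and $\dL(Y)\le\kappa$ by proposition \ref{prop:basic}. If $\mu$ were strong limit then
theorem \ref{tm:discrete} would give $\Li(Y)\le\kappa$, whereas $\Li(Y)=\mu$.
\end{proof}

The result of \cite{AB98} quoted in the introduction makes an assumption at every point of
a compact space. We can now treat each point separately, and for arbitrary values of the
character.

\begin{theorem}\label{tm:char}
Assume that $2^\kappa<\kappa^{+\omega}$ for every infinite $\kappa$. If $K$ is compact and
$p\in K$ then
\begin{align}\notag
\chi(p,K)=\sup\{\chi(p,\overline D): D\subs K\text{ is discrete and }p\in\overline D\}.
\end{align}
\end{theorem}

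\begin{proof}
Let $\lambda$ denote the right hand side, so $\lambda\le\chi(p,K)$. Character and
pseudocharacter coincide in compact spaces, hence $\chi(p,C)=\Li(C\setm\{p\})$ for each
compact $C\subs K$ containing $p$. The space $X=K\setm\{p\}$ is locally compact. If
$D\subs X$ is discrete and $\overline D$ is its closure in $K$, then $\overline D\cap X$ is
compact when $p\notin\overline D$, and otherwise it has Lindel\"of number
$\chi(p,\overline D)\le\lambda$. So theorem \ref{tm:main}(1) gives
$\chi(p,K)=\Li(X)=\dL(X)\le\lambda$.
\end{proof}

\section{Normal linearly Lindel\"of spaces}\label{sc:normal}

A {\em Dowker space} is a normal space that is not countably paracompact. We use Dowker's
criterion (see \cite[Section 5.2]{En}) in the following form. A normal space $Y$ is
countably paracompact iff
\begin{itemize}
\item[(D)] for every increasing open cover $\{V_m:m<\omega\}$ of $Y$ there is a countable
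closed cover of $Y$ each member of which is contained in some $V_m$.
\end{itemize}

The following reflection theorem involves no assumption of Lindel\"of type.

\begin{theorem}\label{tm:dowker}
Let $\mu$ be a strong limit cardinal with $\cf(\mu)=\omega<\mu$. Every Dowker space $Y$ with
$\nw(Y)\le\mu$ has a closed Dowker subspace of size $<\mu$.
\end{theorem}

\begin{proof}
Assume that $Y$ is normal, $\nw(Y)\le\mu$, and all closed subspaces of $Y$ of size $<\mu$
satisfy (D). We show that $Y$ satisfies (D). So let $\{V_m:m<\omega\}$ be an increasing open
cover of $Y$.

Write a network of $Y$ as an increasing union $\bigcup_{m<\omega}\mc N_m$ with
$|\mc N_m|<\mu$, and let
\begin{align}\notag
\mc G_m=\Big\{\bigcup\mc M:\mc M\subs\mc N_m\Big\}.
\end{align}
As $\mu$ is strong limit, $|\mc G_m|<\mu$. Hence there is a set $A_m\subs Y\setm V_m$ of size
$<\mu$ that pins down the family
\begin{align}\label{eq:fam}
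\{\overline G\setm V_m: G\in\mc G_m\text{ and }\overline G\not\subs V_m\}.
\end{align}
Put $K_m=\overline{A_m}$. Then $|K_m|<\mu$, and $K_m\cap V_l=\emptyset$ whenever $l\le m$.
So $\{K_m:m<\omega\}$ is locally finite and its union $K$ is closed.

\begin{claim}
$Y$ has a countable open cover $\mc O$ such that for each $O\in\mc O$ we have
$\overline O\cap K_m=\emptyset$ for all but finitely many $m$.
\end{claim}

\begin{proof}[Proof of the Claim]
Applying (D) to every $K_m$, we can write $K=\bigcup_{k<\omega}C_k$, where each $C_k$ is
closed and is contained in some $V_{l(k)}$. By normality there are open sets $O_k$ with
\begin{align}\notag
C_k\subs O_k\subs\overline{O_k}\subs V_{l(k)}.
\end{align}
Then $\overline{O_k}$ misses $K_m$ for all $m\ge l(k)$. The closed sets $K$ and
$Y\setm\bigcup_kO_k$ are disjoint, so the latter has an open neighborhood $O^*$ whose closure
misses $K$. We may take $\mc O=\{O^*\}\cup\{O_k:k<\omega\}$.
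\end{proof}

For $O\in\mc O$ and $j<\omega$ let
\begin{align}\notag
G(O,j)=\bigcup\{N\in\mc N_j:N\subs O\}.
\end{align}
These countably many sets cover $Y$. Given one of them, say $G=G(O,j)$, choose $m\ge j$ with
$\overline O\cap K_m=\emptyset$. Then $G\in\mc G_m$ and $\overline G$ misses $A_m$. Since
$A_m$ pins down the family \eqref{eq:fam}, it follows that $\overline G\subs V_m$. Thus the
closures of the sets $G(O,j)$ witness (D).
\end{proof}

To apply this we need a classical fact that goes back to Mi\v s\v cenko and Howes.
We include the short proof.

\begin{lemma}\label{lm:cp}
A normal, countably paracompact, linearly Lindel\"of space $Y$ is Lindel\"of.
\end{lemma}

\begin{proof}
Suppose that the open cover $\mc U$ has no countable subcover. For closed $H\subs Y$ let
$\nu(H)$ be the least size of a subfamily of $\mc U$ that covers $H$. Choose $H$ so that
$\nu=\nu(H)$ is uncountable and as small as possible. By proposition \ref{prop:basic},
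$\cf(\nu)=\omega$. So there are increasing families $\mc U_m\subs\mc U$ of size $<\nu$
whose union covers $H$. Apply (D) to the sets $V_m=(Y\setm H)\cup\bigcup\mc U_m$.
We find that $H$ is a countable union of closed sets $C$ with $\nu(C)<\nu$, that is, with
$\nu(C)\le\omega$. Hence $\nu(H)\le\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:zfc} in case (2)]
Let $\mu=\mu_\omega(X)$ and let $Y$ be given by lemma \ref{lm:reduce}. Then
$\cf(\mu)=\omega<\mu$. By proposition \ref{prop:basic}, $Y$ is normal and linearly
Lindel\"of. It is not Lindel\"of, so by lemma \ref{lm:cp} it is a Dowker space.
On the other hand, its closed subspaces of size $<\mu$ are regular and Lindel\"of, hence
paracompact. By theorem \ref{tm:dowker}, $\mu$ cannot be strong limit.
\end{proof}

Theorems \ref{tm:zfc} and \ref{tm:main} are now proved. The $p$-space property served only
to lower the weight, so it may be omitted for spaces that are small to begin with.

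\begin{theorem}\label{tm:small}
Assume that $\aleph_\omega$ is strong limit and $\nw(Y)\le\aleph_\omega$. If $Y$ is
discretely Lindel\"of, or normal and linearly Lindel\"of, then $Y$ is Lindel\"of.
\end{theorem}

\begin{proof}
In both cases $Y$ is linearly Lindel\"of. All uncountable cardinals below $\aleph_\omega$ are
regular, so by proposition \ref{prop:basic} the closed subspaces of $Y$ of size
$<\aleph_\omega$ are Lindel\"of. In the first case apply theorem \ref{tm:discrete} with
$\kappa=\omega$. In the second case apply theorem \ref{tm:dowker} and then lemma \ref{lm:cp}.
\end{proof}

By theorem \ref{tm:main} and \cite[Theorem 1.2]{JSS}, a counterexample to Problem A or B
would imply the existence of a Hausdorff space whose pinning down number is less than its
density. We could not decide whether such a counterexample can exist at all.

\begin{problem}\label{pr:zfc}
Can the assumption on cardinal arithmetic be dropped from theorem \ref{tm:main}, at least
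for locally compact spaces?
\end{problem}

\end{document}
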